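\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}

\begin{document}

\title{Ground states of Hartree type systems: a short proof of existence, and qualitative properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We study the system
\[
-\Delta u+u=\tfrac{2p}{p+q}(I_\alpha\ast|v|^q)|u|^{p-2}u,\qquad
-\Delta v+v=\tfrac{2q}{p+q}(I_\alpha\ast|u|^p)|v|^{q-2}v\qquad\text{in }\RN.
\]
B\"oer and Moreira dos Santos proved that it has a positive ground state and that each component of any ground state has a strict sign. We give a short proof of this theorem for their whole range of exponents. It uses only convexity, the H\"older, Young and Sobolev inequalities, Rellich's theorem and the positivity of the Green function of $-\Delta+1$. We also give short proofs of symmetry, integrability and decay. For integrability, one optimal threshold replaces the four cases known before.

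\section{Introduction}

Let $N\ge1$, $0<\alpha<N$, and let
\[
I_\alpha(x)=c_\alpha|x|^{\alpha-N},\qquad
c_\alpha=\frac{\Gamma(\frac{N-\alpha}{2})}{\Gamma(\frac\alpha2)\pi^{N/2}2^\alpha},
\]
be the Riesz potential. Two wave functions that attract each other through $I_\alpha$ can be modelled by a pair of Hartree equations. The real profiles of their standing waves $e^{it}(u,v)$ satisfy
\begin{equation}\label{P}
\begin{cases}
-\Delta u+u=\dfrac{2p}{p+q}(I_\alpha\ast|v|^q)|u|^{p-2}u&\text{in }\RN,\\[10pt]
-\Delta v+v=\dfrac{2q}{p+q}(I_\alpha\ast|u|^p)|v|^{q-2}v&\text{in }\RN.
\end{cases}
\end{equation}

Taking $p=q$ and $u=v$ gives the Choquard equation. Its ground states were constructed by Lieb \cite{Lieb77} for $N=3$, $p=\alpha=2$, and by Moroz and Van Schaftingen \cite{MV13} in general; see the survey \cite{MV17}. For the system, Chen and Zhang \cite{CZ} obtained positive ground states when both $p$ and $q$ lie in the existence range of the scalar equation. B\"oer and Moreira dos Santos \cite{BS} enlarged this range to
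\begin{equation}\label{H1}\tag{H1}
\max\Big\{1,\frac{2\alpha}{N}\Big\}<p,q<2^*,\qquad
\frac{2(N+\alpha)}{N}<p+q<2^*\,\frac{N+\alpha}{N},
\end{equation}
where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=1,2$. Further results on positive solutions are in \cite{BSR}.

Our main purpose is to give a simpler proof of \cite[Theorem 1.1]{BS}, which we now state. Solutions and ground states are understood as in Definition \ref{def}.

\begin{theorem}\label{main}
Under \eqref{H1}, system \eqref{P} has a ground state with $u>0$ and $v>0$ in $\RN$. Furthermore, each component of any ground state is either positive in all of $\RN$ or negative in all of $\RN$.
\end{theorem}

We know three ways of proving such a result. One symmetrizes a minimizing sequence with the Riesz and P\'olya--Szeg\H{o} inequalities, as in \cite{Lieb77}. Another rules out splitting with a nonlocal Brezis--Lieb lemma, as in \cite{MV13}; see \cite{Sabin} for a comparison of these two methods. The third constructs a Palais--Smale sequence by a minimax principle, as in \cite{MV15}. The proof in \cite{BS} combines the first two on the Nehari manifold. All three rely on the Hardy--Littlewood--Sobolev inequality and obtain the sign from a maximum principle.

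None of these tools is used here. The inequality $|a+b|^p\ge a^p+pa^{p-1}b$, for $a\ge0$, shows that the weak limit of a nonnegative maximizing sequence for the interaction energy solves \eqref{P}, \emph{whether or not mass is lost} (Lemma \ref{key}). Thus no compactness of the sequence has to be proved. Applied to a constant sequence, the same lemma gives the sign. Since \eqref{H1} is an open condition, Young's inequality suffices to control the Riesz potential.

The closest earlier argument is due to Brezis and Lieb \cite{BL}. For local equations, they perturb a translated minimizing sequence by a fixed function and obtain an equation for its weak limit. We follow that plan, with convexity removing the need to expand the nonlocal term. The way we find a nonzero weak limit is the classical one of \cite[Lemma 6]{Lieb83} and \cite[Lemma I.1]{Lions}.

Theorem \ref{main} is proved completely in Sections \ref{s2} and \ref{s3}. The remaining sections revisit the qualitative results of \cite{BS}. The first is \cite[Theorem 1.3]{BS}, for which we give a condensed form of the polarization argument of \cite{MV13,BS}.

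\begin{theorem}\label{sym}
Under \eqref{H1}, the two components of a positive ground state are radial and strictly decreasing about one and the same point.
\end{theorem}

For the regularity result, put
\[
\rho(p)=\max\Big\{1,\frac{(2-p)N}{N-\alpha}\Big\}.
\]

\begin{theorem}\label{reg}
Under \eqref{H1}, every solution satisfies $u\in W^{2,r}(\RN)$ for $\rho(p)<r<\infty$ and $v\in W^{2,h}(\RN)$ for $\rho(q)<h<\infty$. Both components are bounded, of class $C^2$ in $\RN$ and of class $C^\infty$ in $\{uv\ne0\}$, and \eqref{P} holds pointwise.
\end{theorem}

\begin{remark}\rm
This contains the four cases (a)--(d) of \cite[Theorem 1.4]{BS}. The thresholds there are at least $1$, so by symmetry it suffices to compare those for $u$ when $\rho(p)>1$. Then only (b) and (c) occur, with a threshold $\bar r$ given by $\frac1{\bar r}=\frac{N-\alpha}{N}+\frac{p-1}{\sigma}$. Here $\sigma=\max\{p,\rho(p)\}$ in (b), and $\sigma=\max\{\frac{pqN}{N+\alpha q},\rho(p)\}$ in (c). Since $\sigma\ge\rho(p)$, we get $\bar r\ge\rho(p)$. Theorem \ref{dec}(c) below shows that $\rho(p)$ is optimal whenever it exceeds $1$.

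In \cite{BS}, $u$ is also stated to be smooth on all of $\{u\neq0\}$. We do not prove this, since $I_\alpha\ast|v|^q$ need not be smooth where $v$ vanishes. For ground states the two statements coincide.
\end{remark}

Our last result covers all the cases of \cite[Theorem 1.6]{BS}. We state it for $u$; exchanging $(u,p)$ and $(v,q)$ gives the result for $v$.

\begin{theorem}\label{dec}
Assume \eqref{H1}, let $(u,v)$ be a positive ground state centered at the origin, and put $\kappa=\frac{2p}{p+q}c_\alpha\int_{\RN}v^q$. As $|x|\to\infty$, the following hold.
\begin{itemize}
\item[(a)] If $p>2$, then $u(x)|x|^{\frac{N-1}2}e^{|x|}$ has a limit in $(0,\infty)$.
\item[(b)] If $p=2$ and $q>\max\{\frac{2N}{2N-\alpha},\frac{2(\alpha+1)}{N+1}\}$, then $\kappa<\infty$ and, with $\mathcal A^{N-\alpha}=\kappa$,
\[
u(x)|x|^{\frac{N-1}2}\exp\int_{\mathcal A}^{|x|}\sqrt{1-\kappa r^{\alpha-N}}\,dr
\quad\text{has a limit in }(0,\infty).
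\]
\item[(c)] If $p<2$ and $q>\frac{2N}{2N-\alpha}$, then $\kappa<\infty$ and $u(x)^{2-p}|x|^{N-\alpha}\to\kappa$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The conditions on $q$ are automatic if $q\ge2$. The statement corresponding to (b) in \cite{BS} has $\frac{2q}{p+q}$ in the definition of $\mathcal A$, but the proof there uses $\frac{2p}{p+q}$, as we do.
\end{remark}

Section \ref{s2} sets up the variational problem, and Section \ref{s3} proves Theorem \ref{main}. Sections \ref{s4}, \ref{s5} and \ref{s6} treat symmetry, regularity and decay. We do not revisit the non-existence result of \cite{BS}.

\section{Variational framework}\label{s2}

We assume \eqref{H1} from now on and write $\nu=\alpha/N$, with the conventions $1/\infty=0$ and $1/0=\infty$. The usual scalar product and norm of $H^1=H^1(\RN)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\|\cdot\|_r$ is the norm of $L^r=L^r(\RN)$. For $w=(u,v)\in E=H^1\times H^1$ we put $\|w\|_E^2=\|u\|^2+\|v\|^2$ and
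\[
D(w)=\int_{\RN}(I_\alpha\ast|v|^q)|u|^p=\int_{\RN}(I_\alpha\ast|u|^p)|v|^q.
\]

Young's inequality states that $\|K\ast f\|_r\le\|K\|_k\|f\|_\tau$ if $k,\tau,r\in[1,\infty]$ and $\frac1k+\frac1\tau=1+\frac1r$. If $r=\infty$ and $1<k<\infty$, then $K\ast f$ belongs to $C_0$, the space of continuous functions vanishing at infinity.

\begin{lemma}\label{young}
Let $\nu\le z<1$ and let $\varepsilon>0$ be small. Convolution with $I_\alpha$ is the sum of two linear operators with values in $L^{1/(z-\nu)}$, one bounded on $L^{1/(z-\varepsilon)}$ and the other on $L^{1/(z+\varepsilon)}$. If $z=\nu$, their values lie in $C_0$.
\end{lemma}

\begin{proof}
The restriction of $I_\alpha$ to the unit ball is in $L^k$ for $\frac1k=1-\nu+\varepsilon$. Its restriction to the complement is in $L^k$ for $\frac1k=1-\nu-\varepsilon$. Apply Young's inequality to each.
\end{proof}

\begin{lemma}\label{pot}
There is $s\in(2,2^*)$, with $s>p$, such that for $\theta=s/(s-p)$:
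\begin{itemize}
\item[(i)] $\|I_\alpha\ast|v|^q\|_\theta\le C\|v\|^q$ for all $v\in H^1$;
\item[(ii)] if $v_n\rightharpoonup v$ in $H^1$, then $I_\alpha\ast|v_n|^q\rightharpoonup I_\alpha\ast|v|^q$ in $L^\theta$.
\end{itemize}
The same holds, with another $s$, when $p$ and $q$ are exchanged.
\end{lemma}

\begin{proof}
We choose the exponents as in \cite[Section 2]{BS}. The open intervals $J_p=(p/2^*,\min\{1,p/2\})$ and $J_q=(q/2^*,\min\{1,q/2\})$ are nonempty. Their sum is
\[
J_p+J_q=\Big(\frac{p+q}{2^*},\ \min\Big\{2,\,1+\frac p2,\,1+\frac q2,\,\frac{p+q}2\Big\}\Big),
\]
which contains $1+\nu$ by \eqref{H1}. Write $1+\nu=a+b$ with $a\in J_p$ and $b\in J_q$, and set $s=p/a$. Then $2<s<2^*$, $s>p$ and $1/\theta=1-a=b-\nu$.

For $\zeta\in J_q$ we have $2<q/\zeta<2^*$, so $\||v|^q\|_{1/\zeta}\le C\|v\|^q$ by Sobolev's inequality. If $v_n\rightharpoonup v$ in $H^1$, then $|v_n|^q\to|v|^q$ in $L^1_{loc}$ by Rellich's theorem. Being bounded in $L^{1/\zeta}$, with $1<1/\zeta<\infty$, this sequence converges weakly there. Take $\zeta=b\pm\varepsilon$ and apply Lemma \ref{young} with $z=b$. This gives (i). It also gives (ii), since bounded linear operators preserve weak convergence.
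\end{proof}

Denote the right-hand side of the first equation in \eqref{P} by $F$. By (i) and H\"older's inequality, every $w\in E$ satisfies
\begin{equation}\label{bound}
D(w)\le C\|u\|_s^p\|v\|^q\le C'\|w\|_E^{p+q},\qquad F\in L^{s/(s-1)}.
\end{equation}
So the following definition makes sense, and by density it is enough to use test functions in $C_c^\infty$.

\begin{definition}\label{def}\rm
A \emph{solution} is a pair $w\in E$ such that $\langle u,\varphi\rangle=\int F\varphi$ for all $\varphi\in H^1$, and likewise for the second equation. Equivalently, it is a critical point of
\[
\mathcal I(w)=\tfrac12\|w\|_E^2-\tfrac2{p+q}D(w).
\]
A \emph{ground state} is a nonzero solution that minimizes $\mathcal I$ among all nonzero solutions.
\end{definition}

The Green function of $-\Delta+1$ is
\[
G(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-t-|x|^2/4t}\,dt.
\]
It is positive and radially decreasing, and $\int G=1$. Taking Fourier transforms, we see that every solution satisfies $u=G\ast F$.

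\section{Existence of positive solutions}\label{s3}

Since $p+q>2$, by \eqref{bound} there is a number $m\in(0,\infty)$ for which
\begin{equation}\label{sharp}
2D(w)\le m^{2-p-q}\|w\|_E^{p+q}\qquad\text{for all }w\in E,
\end{equation}
with the best possible constant. By homogeneity, the supremum of $2D$ on the sphere $\|w\|_E=m$ equals $m^2$.

\begin{lemma}\label{key}
Suppose that $w_n=(u_n,v_n)$ has nonnegative components, $\|w_n\|_E=m$, $2D(w_n)\to m^2$ and $w_n\rightharpoonup w=(u,v)$ in $E$. Then $w$ is a solution.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty$. By Rellich's theorem $u_n\to u$ in $L^s_{loc}$. Hence $u_n^{p-1}\varphi\to u^{p-1}\varphi$ in $L^{s/p}$, the dual of $L^\theta$. By Lemma \ref{pot}(ii),
\[
T_n:=\int(I_\alpha\ast v_n^q)u_n^{p-1}\varphi\ \longrightarrow\ T:=\int(I_\alpha\ast v^q)u^{p-1}\varphi.
\]
For every $t\in\R$, convexity gives $|u_n+t\varphi|^p\ge u_n^p+pt\,u_n^{p-1}\varphi$. Together with \eqref{sharp}, this yields
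\[
2D(w_n)+2pt\,T_n\le2D(u_n+t\varphi,v_n)\le m^{2-p-q}\big(m^2+2t\langle u_n,\varphi\rangle+t^2\|\varphi\|^2\big)^{\frac{p+q}2}.
\]
Letting $n\to\infty$, we obtain
\[
m^2+2pt\,T\le m^{2-p-q}\big(m^2+2t\langle u,\varphi\rangle+t^2\|\varphi\|^2\big)^{\frac{p+q}2}\qquad\text{for all }t\in\R.
\]
The two sides agree at $t=0$, so their derivatives agree there: $2p\,T=(p+q)\langle u,\varphi\rangle$. This is the first equation of \eqref{P}. Perturbing $v_n$ instead gives the second.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\textbf{Step 1.} \emph{A lower bound.} If $w$ is a nonzero solution, testing the equations with $u$ and $v$ and adding gives $\|w\|_E^2=2D(w)$. Therefore
\[
\mathcal I(w)=\Big(\frac12-\frac1{p+q}\Big)\|w\|_E^2\qquad\text{and, by \eqref{sharp},}\qquad\|w\|_E\ge m.
\]

\noindent\textbf{Step 2.} \emph{The bound is attained.} Take $w_n$ with $\|w_n\|_E=m$ and $2D(w_n)\to m^2$. Passing to absolute values changes neither quantity, so we may assume $u_n,v_n\ge0$. By \eqref{bound}, $\liminf\|u_n\|_s>0$. Tile $\RN$ by unit cubes $Q$. Sobolev's inequality on each cube gives
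\[
\|u_n\|_s^s\le\sup_Q\|u_n\|_{L^s(Q)}^{s-2}\sum_QC\|u_n\|_{H^1(Q)}^2\le Cm^2\sup_Q\|u_n\|_{L^s(Q)}^{s-2}.
\]
After translating each pair $w_n$, we thus have $\liminf\|u_n\|_{L^s(Q_0)}>0$ for a fixed cube $Q_0$. A subsequence converges weakly to some $w$ with $\|w\|_E\le m$, and $w\ne0$ by Rellich's theorem. By Lemma \ref{key}, $w$ is a solution. By Step 1 it is a ground state, and the ground states are exactly the solutions of norm $m$.

\medskip
\noindent\textbf{Step 3.} \emph{The sign.} Let $w=(u,v)$ be any ground state. Then $\|w\|_E=m$ and $2D(w)=m^2$; in particular $u\neq0$ and $v\ne0$. By Lemma \ref{key}, applied to the constant sequence $(|u|,|v|)$, this pair is also a solution. The right-hand side of its first equation is $|F|$. Hence $u=G\ast F$ and $|u|=G\ast|F|$, that is,
\[
u^+=G\ast F^+,\qquad u^-=G\ast F^-.
\]
Since $G$ has a positive lower bound on every ball, each of these convolutions is either identically zero or has a positive lower bound on every ball. As $u^+u^-=0$ and $u\ne0$, exactly one of them is nonzero. So $u>0$ in $\RN$ or $u<0$ in $\RN$. The same argument applies to $v$. In particular, the nonnegative ground state of Step 2 is positive.
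\end{proof}

\section{Symmetry of positive ground state solutions}\label{s4}

We use here that $u,v\in C^2$ and $I_\alpha\ast v^q\in C_0$. This is proved in Section \ref{s5}, which does not depend on the present section.

\begin{proof}[\bf Proof of Theorem \ref{sym}]
Let $H$ be an open half-space, $\sigma$ the reflection in $\partial H$, and $u_\sigma=u\circ\sigma$. The polarization $u^H$ equals $\max\{u,u_\sigma\}$ in $H$ and $\min\{u,u_\sigma\}$ elsewhere. It belongs to $H^1$, and $\|u^H\|=\|u\|$ because it only exchanges values at reflected points. For $x,y\in H$ put
\[
K^\pm(x,y)=I_\alpha(x-y)\pm I_\alpha(x-\sigma y)>0,\qquad f=u^p-u_\sigma^p,\qquad g=v^q-v_\sigma^q.
\]
Splitting the integrals along $\partial H$ gives
\begin{gather}
2D(w)=\int_H\!\int_H\Big[K^+(x,y)(u^p+u^p_\sigma)(x)(v^q+v^q_\sigma)(y)+K^-(x,y)f(x)g(y)\Big]dx\,dy,\label{split}\\
(I_\alpha\ast v^q)(x)-(I_\alpha\ast v^q)(\sigma x)=\int_HK^-(x,y)g(y)\,dy\qquad(x\in H).\label{odd}
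\end{gather}
Passing to $w^H=(u^H,v^H)$ keeps the first term in \eqref{split} and replaces $f,g$ by $|f|,|g|$ in $H$. Since $w$ maximizes $D$ on the sphere of radius $m$, we get $f(x)g(y)\ge0$ for all $x,y\in H$. Moreover $D(w^H)=D(w)$, so $w^H$ is a solution by Lemma \ref{key}.

If $f\equiv0$, then $u^H$ is positive and invariant under $\sigma$. The first equation for $w^H$ shows that $I_\alpha\ast(v^H)^q$ is invariant too, and \eqref{odd} for $v^H$ forces $g\equiv0$. Likewise, $g\equiv0$ implies $f\equiv0$. Hence either $f,g\ge0$ in $H$ or $f,g\le0$ in $H$.

Let $x_0$ be a maximum point of $I_\alpha\ast v^q$, and suppose $x_0\in H$. If $f,g\le0$, then \eqref{odd} at $x_0$ gives $g\equiv0$, and so $f\equiv0$. Thus $f,g\ge0$ whenever $x_0\in H$. Given $|x-x_0|<|y-x_0|$, take for $H$ the set of points closer to $x$ than to $y$. We get $u(x)\ge u(y)$ and $v(x)\ge v(y)$. By continuity, $u$ and $v$ are radial and nonincreasing about $x_0$.

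Finally, $g\not\equiv0$ when $x_0\in H$. Otherwise $v$ would be symmetric in two parallel hyperplanes, hence periodic, contradicting $0\ne v\in L^2$. By \eqref{odd}, $I_\alpha\ast v^q$ is strictly decreasing, and the first equation then prevents $u$ from being constant on an annulus. The same reasoning applies to $v$.
\end{proof}

\section{Regularity and integrability of solutions}\label{s5}

We need two more properties of $G$. By Minkowski's inequality in its defining integral, $G\in L^k$ whenever $1\le k\le\infty$ and $\frac1k>1-\frac2N$. Also, convolution with $G$ maps $L^r$ into $W^{2,r}$ for $1<r<\infty$; see \cite[Chapter V, \S3]{Stein}. The splitting \eqref{absorb} below is adapted from the decay estimates in \cite{MV13}. Using it already at this stage removes the case distinctions of \cite{BS}.

\begin{proof}[\bf Proof of Theorem \ref{reg}]
Put $\Phi=\frac{2p}{p+q}I_\alpha\ast|v|^q$ and $\Psi=\frac{2q}{p+q}I_\alpha\ast|u|^p$. Let $X=(t_-,t_+)$ be the interior of the interval $\{t\in(0,1):u,v\in L^{1/t}\}$. Then $t_-\le1/2^*$ and $t_+\ge1/2$. By Lemma \ref{young}, for $t\in X$,
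\begin{equation}\label{gain}
\Phi\in L^{1/(qt-\nu)}\ \text{ if }\nu\le qt<1,\qquad\Psi\in L^{1/(pt-\nu)}\ \text{ if }\nu\le pt<1.
\end{equation}

\noindent\textbf{Step 1.} \emph{The functions $u,v,\Phi,\Psi$ belong to $C_0$.} Take $t\in X$ close to $t_-$, so that $qt<1$. Since $\nu/q<1/2$, we may use \eqref{gain} at $\max\{t,\nu/q\}$. H\"older's inequality then gives $F\in L^{1/\zeta(t)}$, where
\[
\zeta(t)=\max\{qt-\nu,0\}+(p-1)t.
\]
By \eqref{H1}, $\zeta(1/2^*)<1-1/2^*$. So the convex function $\zeta(t)-t$ is less than $2/N$ at $0$ and at $1/2^*$, and hence at $t_-$. For $t$ close to $t_-$ we therefore have $0<\zeta(t)<1$ and $\zeta(t)-2/N<t_-$. By Young's inequality,
\[
u=G\ast F\in L^{1/\xi}\qquad\text{whenever }0\le\xi\le\zeta(t)\text{ and }\xi>\zeta(t)-2/N.
\]
The same holds for $v$, with $p$ and $q$ exchanged. If $t_->0$, we could take $\xi<t_-$ for both functions, a contradiction. So $t_-=0$, and $\xi=0$ gives $u,v\in C_0$. Lemma \ref{young} with $z=\nu$ gives $\Phi,\Psi\in C_0$.

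\medskip
\noindent\textbf{Step 2.} \emph{A pointwise bound.} We have
\begin{equation}\label{absorb}
|F|=\Phi|u|^{p-1}\le\tfrac12|u|+g,\qquad
g=\begin{cases}C\mathbf 1_{B_R}&\text{if }p\ge2,\\ C\Phi^{1/(2-p)}&\text{if }p<2,\end{cases}
\end{equation}
for suitable $C$ and $R$. For $p\ge2$ this holds because $\Phi|u|^{p-2}\in C_0$. For $p<2$, distinguish whether or not $|u|^{2-p}\ge2\Phi$. Iterating $|u|\le\frac12G\ast|u|+G\ast g$ and using that $u$ is bounded, we obtain
\begin{equation}\label{major}
|u|\le\widetilde G\ast g,\qquad\widetilde G=\sum_{j\ge1}2^{1-j}G^{\ast j},\qquad\int\widetilde G=2,
\end{equation}
where $G^{\ast j}$ is the $j$-fold convolution. Consequently, for $r\ge1$,
\begin{equation}\label{crit}
u,F\in L^r\qquad\text{if }p\ge2,\text{ or if }p<2\text{ and }\Phi\in L^{r/(2-p)}.
\end{equation}
The analogous statement holds for $v$, $q$ and $\Psi$.

\medskip
\noindent\textbf{Step 3.} \emph{Low exponents.} We may assume $p\le q$. Then $q>1+\nu$ and $\rho(q)=1$. Suppose that $t_+<1/q$, so that $p\le q<2$. For $t\in X$ close to $t_+$ we have $\nu<pt\le qt<1$. By \eqref{gain}, \eqref{crit} and the boundedness of $\Phi$ and $\Psi$, we get $u\in L^{1/\xi}$ and $v\in L^{1/\xi'}$ with
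\[
\xi=\min\Big\{1,\frac{qt-\nu}{2-p}\Big\},\qquad\xi'=\min\Big\{1,\frac{pt-\nu}{2-q}\Big\}.
\]
Since $(p+q-2)t_+\ge(p+q-2)/2>\nu$, both numbers exceed $t_+$ when $t$ is close to $t_+$. This contradiction shows that $t_+\ge1/q$. Now \eqref{gain} gives $\Phi\in L^\tau$ for all $\tau>1/(1-\nu)$, and \eqref{crit} gives $u,F\in L^r$ for all $r>\rho(p)$.

We claim that $v$ and the right-hand side of its equation lie in $L^h$ for all $h\ge1$. For $q\ge2$ this is the analogue of \eqref{crit}. For $q<2$, put $z=2-q+\nu\in(\nu,1)$. By \eqref{H1}, $z<p-\nu$ and
\[
(2-p)(p-\nu)=p(1-\nu)-(p-1)(p-2\nu)<p(1-\nu).
\]
Hence $p/z>\rho(p)$, so $|u|^p\in L^{1/(z\pm\varepsilon)}$ for small $\varepsilon$. Lemma \ref{young} gives $\Psi\in L^{1/(2-q)}$. As $\Psi$ is bounded, the claim follows from the analogue of \eqref{crit}. Convolving the right-hand sides with $G$ now gives the stated $W^{2,r}$ and $W^{2,h}$ regularity.

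\medskip
\noindent\textbf{Step 4.} \emph{Smoothness.} By Morrey's embedding, $u$ and $v$ are Lipschitz. Fix $0<\beta<\min\{1,p-1,q-1\}$. If $|v|^q$ is of class $C^{j,\beta}_{loc}$ on an open set, then so is $\Phi$. Indeed, after splitting $|v|^q$ with a cutoff near a given point, one part is a compactly supported $C^{j,\beta}$ function, and the potential of the other is smooth near that point. The same holds for $|u|^p$ and $\Psi$. By interior Schauder theory \cite[Chapters 4 and 6]{GT}, $\Delta u\in C^{j,\beta}_{loc}$ implies $u\in C^{j+2,\beta}_{loc}$. With $j=0$ this gives $u,v\in C^2(\RN)$. Induction on $j$ gives smoothness in $\{uv\ne0\}$.
\end{proof}

\section{Decay at infinity for ground state solutions}\label{s6}

The following estimate is a variant of \cite[Lemma 6.2]{MV13}.

\begin{lemma}\label{far}
Let $f\ge0$ be integrable, radial and nonincreasing. For $r=|x|>0$,
\[
\Big|(I_\alpha\ast f)(x)-I_\alpha(x)\int f\Big|\le Cr^{\alpha-N}\int\min\{1,|y|/r\}f(y)\,dy.
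\]
\end{lemma}

\begin{proof}
If $|x-y|\ge r/2$, then $|I_\alpha(x-y)-I_\alpha(x)|\le Cr^{\alpha-N}\min\{1,|y|/r\}$; for $|y|\le r/2$ use the mean value theorem. The ball $|x-y|<r/2$ contributes at most $Cr^\alpha f(r/2)\le Cr^{\alpha-N}\int_{r/4<|y|<r/2}f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{dec}]
We keep the notation of Section \ref{s5}. For small $\varepsilon>0$ we have $\int Ge^{\varepsilon|x|}<2$, and hence $\int\widetilde Ge^{\varepsilon|x|}<\infty$. So \eqref{major} shows that
\begin{equation}\label{weight}
g\le C\omega\ \Longrightarrow\ u\le C'\omega,\qquad\text{for }\omega=e^{-\varepsilon|x|}\text{ and for }\omega=(1+|x|)^{-\beta},\ \beta>0.
\end{equation}
In (b) and (c), the condition $q>\frac{2N}{2N-\alpha}$ means that $q>\rho(q)$. Thus $v^q\in L^1$. By Lemma \ref{far} and dominated convergence, $|x|^{N-\alpha}\Phi(x)\to\kappa$.

\medskip
\noindent\textbf{Case $p<2$.} Let $\beta=\frac{N-\alpha}{2-p}$, $\omega=(1+|x|)^{-\beta}$ and $Z=u/\omega$. By \eqref{weight}, $Z$ is bounded. Since $F$ is radially decreasing, for $|x|\ge1$ we have
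\[
u(x)\ge F(x)\int_{|y|<|x|}G(x-y)\,dy\ge c\,\Phi(x)u(x)^{p-1}.
\]
So the lower and upper limits $\ell$ and $L$ of $Z$ at infinity lie in $(0,\infty)$. The equation $u=G\ast F$ reads
\[
Z(x)=\int G(y)\frac{\omega(x-y)}{\omega(x)}\big(\Phi\,\omega^{p-2}Z^{p-1}\big)(x-y)\,dy.
\]
The integrand is dominated by $CG(y)(1+|y|)^\beta$. As $|x|\to\infty$, the quotient tends to $1$ and $\Phi\,\omega^{p-2}$ tends to $\kappa$. Fatou's lemma and its reverse form give $\ell\ge\kappa\ell^{p-1}$ and $L\le\kappa L^{p-1}$. Hence $\ell^{2-p}=L^{2-p}=\kappa$, which is (c).

\medskip
\noindent\textbf{Case $p\ge2$.} Put $\lambda(r)=1$ if $p>2$, and $\lambda(r)=\sqrt{1-\kappa r^{\alpha-N}}$ if $p=2$. We first check that $1-\Phi u^{p-2}-\lambda^2$ is integrable near $r=\infty$. If $p>2$, this follows from \eqref{weight}, since $u$ decays exponentially. If $p=2$, Theorem \ref{reg} and monotonicity give $v(x)\le C_h|x|^{-N/h}$ for every $h>\rho(q)$. The hypothesis on $q$ implies $qN/\rho(q)>\max\{N,\alpha+1\}$. So $\int|y|^\eta v^q<\infty$ for some $\eta\in(0,1)$ with $\eta>\alpha+1-N$. Lemma \ref{far} then gives $|\Phi-\kappa r^{\alpha-N}|\le Cr^{\alpha-N-\eta}$, which is integrable at infinity.

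We conclude with the classical Riccati substitution. The function $U(r)=r^{\frac{N-1}2}u(r)$ satisfies
\[
U''=\Big(1-\Phi u^{p-2}+\frac{(N-1)(N-3)}{4r^2}\Big)U=(\lambda^2+E_0)U,
\]
where $E_0$ is bounded and integrable on $[R,\infty)$ for large $R$. Thus $Y=-U'/U$ solves $Y'=Y^2-\lambda^2-E_0$. Since $u$ is decreasing, $Y\ge-\frac{N-1}{2r}$, and we may assume $Y+\lambda\ge\frac12$ on $[R,\infty)$. Also $Y$ is bounded above, for otherwise $Y'\ge Y^2-C$ would make it blow up at a finite radius. The bounded function $W=Y-\lambda$ satisfies $W'=(Y+\lambda)W-(E_0+\lambda')$. Integrating from infinity, we find
\[
|W(r)|\le\int_r^\infty e^{-(t-r)/2}|E_0+\lambda'|(t)\,dt.
\]
As $\lambda$ is monotone and bounded, $\lambda'$ is integrable, and hence so is $W$. Finally, $\big(\log U+\int_R^r\lambda\big)'=-W$. Therefore $U\exp\int_R^r\lambda$ has a limit in $(0,\infty)$, which proves (a) and (b).
\end{proof}

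\end{document}
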